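\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Qut}{\operatorname{Qut}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Fi}{\operatorname{Fi}}
\newcommand{\tr}{\operatorname{tr}}

\title{Fischer graphs, quantum symmetry, and planar homomorphism counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
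Let $G$ be a finite group with trivial centre that is generated by a class $D$ of
$3$-transpositions with $|D|>3$, and let $\Gamma$ be the graph on $D$ whose edges are the
noncommuting pairs. We prove that $\Gamma$ has no quantum symmetry if and only if the commutator
subgroup of $G$ is nonabelian simple. This determines the quantum automorphism groups of all of
Fischer's rank $3$ graphs, including those of the three sporadic Fischer groups and of the $E_8$
root system. Any other graph with the same planar homomorphism counts as a Fischer graph has a
quantum automorphism group that is finite but not a group. For the symplectic and orthogonal Fischer
graphs over $\F_2$, the number of graphs with the same planar homomorphism counts is
$2^{\Theta((\log v)^4)}$, where $v$ is the number of vertices.
\end{abstract}

\maketitle

\section{Introduction}

If $\Gamma$ is a finite graph, then its automorphism group is contained in a compact quantum group
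$\Qut(\Gamma)$, which is obtained by allowing the entries of a permutation matrix to be noncommuting
projections \cite{wang,banica}. One says that $\Gamma$ has \emph{quantum symmetry} if the containment
is strict. The same relaxation defines \emph{quantum isomorphism} of graphs \cite{amrssv,lmr}, and by
a theorem of Man\v{c}inska and Roberson \cite{mr}, two graphs are quantum isomorphic precisely when
every planar graph has the same number of homomorphisms to each of them. There are thus two basic
problems about a highly symmetric graph: to find its quantum automorphism group, and to find how many
graphs are quantum isomorphic to it. In this paper we study both problems for the graphs that arise
in Fischer's classification of $3$-transposition groups \cite{fischer}.

\begin{defn}\label{def:fischer}
A \emph{$3$-transposition group} is a pair $(G,D)$, where $G$ is a finite group with trivial centre
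and $D$ is a conjugacy class of involutions that generates $G$, such that $xy$ has order at most $3$
for all $x,y\in D$. The \emph{graph of $(G,D)$} has vertex set $D$, and two vertices are adjacent if
they do not commute. We call it a \emph{Fischer graph} if the commutator subgroup $G'$ is a
nonabelian simple group.
\end{defn}

Fischer graphs are strongly regular graphs of rank $3$. They come from the symmetric groups, from
four families of classical groups, and from the sporadic groups $\Fi_{22}$, $\Fi_{23}$ and
$\Fi_{24}$. Up to complementation, they include the orthogonality graphs of the root systems $E_6$,
$E_7$ and $E_8$.

We show that the graph of a $3$-transposition group with $|D|>3$ has no quantum symmetry if and only
if it is a Fischer graph (Theorem \ref{thm:main}). The proof rests on the fact that the triangles of
such a graph fall into three types, which we call \emph{lines}, \emph{tetrahedral triangles} and
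\emph{affine triangles}. A calculation in the symmetric group $S_4$ restricts the ways in which these
types can occur as the faces of a $4$-clique (Proposition \ref{prop:faces}). This lets us write the
indicator function of the lines in terms of planar diagrams, and that expression forces the entries
of a quantum automorphism to commute.

We then turn to a graph $\Gamma'$ that is quantum isomorphic to a Fischer graph $\Gamma$. We deduce
that $\Qut(\Gamma')$ is a finite quantum group of order $|\Aut(\Gamma)|$, and that it is a group only
when $\Gamma'\cong\Gamma$ (Theorem \ref{thm:class}). For the symplectic and orthogonal Fischer graphs
over $\F_2$, we construct such a graph $\Gamma'$ from each alternating $4$-form on a suitable space.
We use this to prove that in dimension $2n$, the quantum isomorphism class of $\Gamma$ consists of
$2^{\Theta(n^4)}$ strongly regular graphs (Theorem \ref{thm:count}).

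These results are connected to several earlier works. Schmidt \cite{schmidtdt} proved that a number
of families of distance-transitive graphs have no quantum symmetry. One of them is the family of
Johnson graphs $J(n,2)$ for $n\ge5$, which is the case $G=S_n$ of our theorem. Schmidt and Yamashita
\cite{sy} have studied the quantum symmetry of $3$-transitive graphs. Their setting does not cover
Fischer graphs, whose triangles form more than one orbit. Graphs whose quantum automorphism group is
finite and not a group were first constructed by Roberson and Schmidt \cite{rs}, using linear systems
over $\F_2$.

The first pair of quantum isomorphic, non-isomorphic strongly regular graphs was found by Schmidt
\cite{schmidte8}. It consists of the orthogonality graph of the $E_8$ root system and the complement
of a graph of Brouwer, Ivanov and Klin \cite{bik}. The quantum orbitals of the second graph are known
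(see \cite[Section 3.3]{bcgs}), and we find the quantum automorphism groups of both graphs in
Corollary \ref{cor:e8}. Our construction from $4$-forms extends Schmidt's use of Pauli matrices, and
it fits into the general framework of Musto, Reutter and Verdon \cite{mrv}, whose method also
underlies our upper bound. Large quantum isomorphism classes of a different kind were found by Chan
and Martin \cite{cm} and by Gromada \cite{gromada}, who showed that all Hadamard graphs of a given
order are quantum isomorphic.

The paper is arranged as follows. Section \ref{sec:review} collects the results that we quote.
Section \ref{sec:tri} studies the three types of triangles, and Section \ref{sec:qs} applies this to
quantum symmetry. Section \ref{sec:classes} treats quantum isomorphism classes. We give examples in
Section \ref{sec:examples}, and list some remaining questions in Section \ref{sec:end}.

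\section{Review of $3$-transposition groups and quantum isomorphisms}\label{sec:review}

In this section, we fix notation and recall the results that we need from the literature. All graphs
are finite and simple.

\subsection{Fischer's theorem}

Let $\Gamma$ be the graph of a $3$-transposition group $(G,D)$. The group $G$ acts faithfully on
$\Gamma$ by conjugation. Each connected component of $\Gamma$ is $G$-invariant, so $\Gamma$ is
connected. If $x$ and $y$ are adjacent, then we write $x\circ y=xyx=yxy$, and we call
$\{x,y,x\circ y\}$ a \emph{line}. A line is the set of involutions in a subgroup isomorphic to $S_3$,
so each edge lies in a unique line. We write $x^\perp$ for the set of elements of $D$ that commute
with $x$.

If $G'$ is nonabelian simple, then a solvable normal subgroup of $G$ meets $G'$ trivially, so it is
central and therefore trivial. The Fischer graphs are thus listed by the following theorem; see also
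\cite{aschbacher,ch}.

\begin{theorem}[Fischer \cite{fischer}]\label{thm:fischer}
Let $(G,D)$ be a $3$-transposition group with no nontrivial solvable normal subgroup. Then either
$G\cong P\Omega_8^+(q)\rtimes S_3$ with $q\in\{2,3\}$, or $G'$ is nonabelian simple. In the latter
case, $G$ has rank $3$ on $D$, and $D$ can be identified with one of the following sets:
\begin{enumerate}
\item[{\rm (i)}] the transpositions in $G=S_n$, where $n\ge5$;
\item[{\rm (ii)}] the nonzero vectors of a symplectic space over $\F_2$ of dimension $2n\ge6$, with
$G=\Sp_{2n}(2)$;
\item[{\rm (iii)}] the vectors with $Q(x)=1$ in a quadratic space over $\F_2$ of dimension $2n\ge6$,
with $G=O^\pm_{2n}(2)$ the full isometry group of $Q$;
\item[{\rm (iv)}] the isotropic $1$-spaces of a Hermitian space over $\F_4$ of dimension $n\ge4$;
\item[{\rm (v)}] the $1$-spaces spanned by vectors with $(x,x)=1$ in an orthogonal space over $\F_3$
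of dimension $n\ge6$;
\item[{\rm (vi)}] the class of $3$-transpositions in $G=\Fi_{22}$, $\Fi_{23}$ or $\Fi_{24}$.
\end{enumerate}
In {\rm (ii)--(v)} the form is nondegenerate, the elements of $D$ are the images of the corresponding
transvections or reflections, and two distinct elements commute if and only if they are orthogonal.
\end{theorem}

Because a Fischer graph is connected and has rank $3$, any two distinct nonadjacent vertices have a
common neighbour. Also, the number $|y^\perp\cap z^\perp|$ is the same for all edges $\{y,z\}$, and we
denote it by $\mu$.

In case (vi) we use the following data from \cite{atlas,bvm}. Here $v=|D|$, each element of $D$
commutes with $l$ others, and $k=v-1-l$ is the valency, so that each vertex lies on $k/2$ lines.
\begin{equation}\label{eq:data}
\begin{array}{c|r|r|r|r|c}
G & v & l & \mu & k/2 & C_G(y)/\langle y\rangle\\ \hline
\Fi_{22} & 3510 & 693 & 126 & 1408 & \operatorname{PSU}_6(2)\\
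\Fi_{23} & 31671 & 3510 & 351 & 14080 & \Fi_{22}\\
\Fi_{24} & 306936 & 31671 & 3240 & 137632 & \Fi_{23}
\end{array}
\end{equation}
In each case, the group $C_G(y)$ acts with rank $3$ on the lines through $y\in D$.

\subsection{Quantum isomorphisms}

Let $\Gamma$ and $\Gamma'$ be graphs with vertex sets $X$ and $X'$ of the same size, and with
adjacency matrices $A$ and $A'$. A \emph{quantum isomorphism} from $\Gamma$ to $\Gamma'$ is a matrix
$u=(u_{xa})_{x\in X,\,a\in X'}$ over a nonzero unital $C^*$-algebra such that $Au=uA'$, and such that
each row and each column consists of mutually orthogonal projections with sum $1$. If
$\Gamma=\Gamma'$, then $u$ is a \emph{quantum automorphism}. The graph $\Gamma$ has \emph{no quantum
symmetry} if the entries of every quantum automorphism commute. The matrix $u$ is unitary and
intertwines the all-ones matrices. It follows that these notions are unchanged by taking complements,
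and that a graph quantum isomorphic to a strongly regular graph is strongly regular with the same
parameters.

We write $\cO(\Gamma,\Gamma')$ for the universal $*$-algebra with generators $u_{xa}$ and the above
relations. Then $\cO(\Gamma)=\cO(\Gamma,\Gamma)$ is the Hopf $*$-algebra of $\Qut(\Gamma)$, and its
dimension is called the \emph{order} of $\Qut(\Gamma)$. The graph $\Gamma$ has no quantum symmetry if
and only if $\cO(\Gamma)$ is the algebra of functions on $\Aut(\Gamma)$. If we denote the generators
of $\cO(\Gamma)$ and $\cO(\Gamma')$ by $s_{xy}$ and $s'_{ab}$, then these Hopf algebras coact on
$\cO(\Gamma,\Gamma')$ by
\[
\alpha(u_{xa})=\sum_y s_{xy}\otimes u_{ya},\qquad \alpha'(u_{xa})=\sum_b u_{xb}\otimes s'_{ba}.
\]

\begin{theorem}[{Brannan et al.\ \cite[Section 4]{bcehpsw}}]\label{thm:galois}
If $\Gamma$ and $\Gamma'$ are quantum isomorphic, then $Z=\cO(\Gamma,\Gamma')$ has a faithful state,
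and the following maps are bijective:
\begin{align*}
Z\otimes Z&\to\cO(\Gamma)\otimes Z, & z\otimes z'&\mapsto\alpha(z)(1\otimes z'),\\
Z\otimes Z&\to Z\otimes\cO(\Gamma'), & z\otimes z'&\mapsto(z\otimes1)\alpha'(z').
\end{align*}
\end{theorem}

\begin{lemma}[Schmidt \cite{schmidtfc}]\label{lem:disjoint}
A graph that has two nontrivial automorphisms with disjoint supports has quantum symmetry.
\end{lemma}

\section{Combinatorics of triangles}\label{sec:tri}

In this section, we divide the triangles of the graph of a $3$-transposition group into three types,
and we describe how the types fit together in a $4$-clique (Proposition \ref{prop:faces}). For
Fischer graphs, we also show that the number of vertices commuting with a triangle depends only on
its type (Proposition \ref{prop:c}).

\subsection{Lines, tetrahedral triangles, and affine triangles}

Let $(G,D)$ be any $3$-transposition group. A \emph{triangle} is a set of three mutually adjacent
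elements of $D$.

\begin{defn}\label{def:types}
Let $\{x,y,z\}$ be a triangle that is not a line, so that $x\ne y\circ z$. We say that it is
\begin{enumerate}
\item[{\rm (i)}] \emph{tetrahedral} if $x$ commutes with $y\circ z$;
\item[{\rm (ii)}] \emph{affine} if $x$ is adjacent to $y\circ z$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:s4}
A triangle $\{x,y,z\}$ is tetrahedral if and only if there is an isomorphism
$\langle x,y,z\rangle\to S_4$ that sends $x$, $y$ and $z$ to $(14)$, $(24)$ and $(34)$. In
particular, the type of a triangle does not depend on the ordering of its vertices.
\end{lemma}

\begin{proof}
Suppose that $x$ commutes with $t=y\circ z$ and that $x\ne t$. Then $x,y,t$ satisfy the Coxeter
relations of type $A_3$, so there is a surjection $S_4\to\langle x,y,t\rangle$ that sends $(14)$,
$(24)$ and $(23)$ to $x$, $y$ and $t$. It sends $(34)$ to $yty=z$. Every nontrivial normal subgroup
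of $S_4$ contains $(14)(23)$, whose image $xt$ is nontrivial, so the map is an isomorphism. The
converse is immediate.
\end{proof}

\begin{prop}\label{prop:faces}
Let $\{x,y,z\}$ be a triangle, and let $Y$ be the set of $w\in D$ for which $\{w,x,y\}$, $\{w,y,z\}$
and $\{w,z,x\}$ are all triangles and none of them is affine.
\begin{enumerate}
\item[{\rm (i)}] If $w\in Y$, then all four triangles in $\{w,x,y,z\}$ are tetrahedral.
\item[{\rm (ii)}] If $\{x,y,z\}$ is tetrahedral, then conjugation by $x$ is a bijection from $Y$ to
$(y^\perp\cap z^\perp)\setminus x^\perp$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $w\in Y$. If $\{w,x,y\}$ were a line, then $w\circ y=x$ would be adjacent to $z$, and $\{w,y,z\}$
would be affine. By symmetry, the three triangles containing $w$ are therefore tetrahedral. It
follows that $x$ commutes with both $w\circ y$ and $w\circ z$. By Lemma \ref{lem:s4}, we may identify
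$w,y,z$ with $(14),(24),(34)$. Then $x$ commutes with $(12)$ and $(13)$, and hence with
$(23)=y\circ z$. We also have $x\ne y\circ z$, because $(23)$ commutes with $w$ and $x$ does not. This
proves (i).

If $w\in Y$, then (i) shows that $w\circ x$ commutes with $y$ and $z$, and it is adjacent to $x$.
Conversely, suppose that $\{x,y,z\}$ is tetrahedral and that $e\in y^\perp\cap z^\perp$ is adjacent
to $x$. Let $w=e\circ x$. Conjugation by $e$ sends $\{x,y,z\}$ to $\{w,y,z\}$, so the latter is a
tetrahedral triangle. The vertex $w$ is adjacent to $x$, and both $y$ and $z$ commute with
$w\circ x=e$, so $\{w,x,y\}$ and $\{w,z,x\}$ are triangles that are not affine. We conclude that
$w\in Y$, which proves (ii).
\end{proof}

\subsection{Triangles in Fischer graphs}

For a triangle $\{x,y,z\}$, we define
\[
c(x,y,z)=|x^\perp\cap y^\perp\cap z^\perp|.
\]
In a Fischer graph we have $c\le\mu$, with equality on lines.

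\begin{prop}\label{prop:c}
Let $\Gamma$ be a Fischer graph.
\begin{enumerate}
\item[{\rm (i)}] The function $c$ is constant on the tetrahedral triangles, and it is constant on the
affine triangles.
\item[{\rm (ii)}] If $\{x,y,z\}$ is a triangle that is not a line, then $c(x,y,z)<\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
We go through the cases of Theorem \ref{thm:fischer}. If $G=S_n$, then every triangle that is not a
line is conjugate to $\{(14),(24),(34)\}$, and it satisfies
$c=\binom{n-4}{2}<\binom{n-3}{2}=\mu$.

Suppose next that we are in one of the cases (ii)--(v). We represent vertices by vectors, which have
norm $1$ in case (v), and we write $(\ ,\ )$ for the bilinear or Hermitian form. Given a triangle, we
may scale its vectors so that $(x,y)=(y,z)=1$. The subspace $U=\langle y,z\rangle$ then contains
exactly three vertices, namely $y$, $z$ and $y\circ z=y+z$. If the triangle is not a line, then
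$x,y,z$ are therefore linearly independent. By Witt's extension theorem, its orbit under the isometry
group is determined by the nonzero scalar
\[
\varepsilon=(x,y)(y,z)(z,x).
\]
We have $(y+z,x)=1+\varepsilon$, so the triangle is tetrahedral precisely when $\varepsilon=-1$.
There is no other value of $\varepsilon$ over $\F_2$, and there is one other value over $\F_3$. Over
$\F_4$ there are two other values, and they are interchanged by reversing the order of the vertices.
The triangles of each type thus form at most one orbit, which proves (i) in these cases.

Because $x\notin U=U^{\perp\perp}$, part (ii) will follow in these cases once we know that the
subspace $U^\perp$ is spanned by vertices. This is clear in the symplectic case. In the Hermitian
case, $U^\perp$ is nondegenerate of dimension at least $2$, so it is spanned by isotropic vectors. In
the orthogonal case over $\F_2$, the space $U^\perp$ is nondegenerate of dimension at least $4$. Each
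singular vector $s\in U^\perp$ is then orthogonal to some $e\in U^\perp$ with $Q(e)=1$, and $s$ is
the sum of the vertices $e$ and $e+s$. Over $\F_3$, we have $U^\perp=\langle r\rangle\oplus U_0$,
where $r=y-z$ spans the radical and $U_0$ is nondegenerate of dimension at least $3$. A nondegenerate
$3$-space over $\F_3$ has an orthogonal basis $e_1,e_2,e_3$ whose norms are all $1$ or all $-1$. It
is spanned by the vertices $e_i$ in the first case, and by the vertices $e_i\pm e_j$ with $i\ne j$ in
the second. It follows that $U_0$ is spanned by vertices. If $e$ is one of them, then $e+r$ is also a
vertex, so $U^\perp$ is spanned by vertices.

Finally, suppose that $G$ is sporadic. Fix a line $\ell=\{y,z,z'\}$, and let $\ell'=\{y,x,x'\}$ be
another line through $y$. The vertex $x$ cannot commute with both $z$ and $z'$, because $y=z\circ z'$.
Conjugation by $y$ interchanges $x$ with $x'$ and $z$ with $z'$. There are therefore two
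possibilities: either $z$ is adjacent to exactly one of $x$ and $x'$, and the resulting triangle on
the edge $\{y,z\}$ is tetrahedral, or $z$ is adjacent to both, and the two resulting triangles are
affine. Let $t$ and $a$ be the numbers of lines $\ell'$ of the first and second kind. By counting the
lines through $y$ and the common neighbours of $y$ and $z$, we obtain
\[
1+t+a=k/2,\qquad 1+t+2a=v-2-2l+\mu.
\]
The three rows of \eqref{eq:data} then give
\[
(t,a)=(567,840),\quad(3159,10920),\quad(28431,109200).
\]
Both kinds of pairs $(\ell,\ell')$ occur, so they are the two orbits of the rank $3$ group $C_G(y)$
on ordered pairs of distinct lines through $y$. The number $c(x,y,z)$ counts the vertices that
commute with every element of $\ell\cup\ell'$, so it depends only on the orbit of $(\ell,\ell')$.
This proves (i).

Suppose that $c=\mu$ on one of the two types, and choose $w\in y^\perp\cap z^\perp$. Then $w$
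centralizes every line $\ell'$ of the corresponding kind. On the other hand, $C_G(y)$ is transitive
on $y^\perp\setminus\{y\}$, so double counting shows that $w$ centralizes exactly $k\mu/(2l)$ lines
through $y$. This number is $256$, $1408$ and $14080$ in the three cases. It is less than both $t$
and $a$, and this contradiction proves (ii).
\end{proof}

\begin{cor}\label{cor:aut}
If the graph $\Gamma$ of $(G,D)$ is a Fischer graph, then $G$ is a normal subgroup of $\Aut(\Gamma)$
with trivial centralizer, and $\Aut(\Gamma)$ has no nontrivial abelian normal subgroup.
\end{cor}

\begin{proof}
By Proposition \ref{prop:c} (ii), each $g\in\Aut(\Gamma)$ preserves lines. It follows that
$gxg^{-1}=g(x)$ as permutations of $D$ for all $x\in D$, which proves the first assertion. An abelian
normal subgroup of $\Aut(\Gamma)$ meets $G$ trivially, so it centralizes $G$ and is trivial.
\end{proof}

\section{Quantum symmetry}\label{sec:qs}

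In this section, we decide which graphs of $3$-transposition groups have quantum symmetry.

\subsection{Invariant functions}

Let $\Gamma$ be a graph with vertex set $X$, and fix a quantum automorphism $u$ of $\Gamma$.

\begin{defn}\label{def:inv}
A function $f:X^r\to\C$ is \emph{invariant} if, for all $x_1,\dots,x_r\in X$, we have
\begin{equation}\label{eq:inv}
\sum_{a_1,\dots,a_r}f(a_1,\dots,a_r)\,u_{x_1a_1}\cdots u_{x_ra_r}=f(x_1,\dots,x_r)\,1.
\end{equation}
For $f:X^3\to\C$, we define
\[
f^\star(x,y,z)=\sum_{w\in X}f(w,x,y)f(w,y,z)f(w,z,x).
\]
\end{defn}

The next lemma is a form of the well-known fact that invariant functions are closed under planar
operations \cite{banica,mr}. We give the proof because the order of the variables matters: arbitrary
permutations of the variables and arbitrary pointwise products need not preserve invariance.

\begin{lemma}\label{lem:planar}
\begin{enumerate}
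\item[{\rm (i)}] Constant functions and the adjacency function $A(x,y)$ are invariant.
\item[{\rm (ii)}] Invariance is preserved by taking linear combinations and tensor products, by
setting two consecutive variables equal, by summing over a variable, and by permuting the variables
cyclically.
\item[{\rm (iii)}] If $f:X^3\to\C$ is invariant, then so is $f^\star$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because the rows of $u$ sum to $1$ and $uAu^*=A$.

In (ii), linear combinations and tensor products are immediate. The next two operations follow from
the relations $u_{xa}u_{xb}=\delta_{ab}u_{xa}$ and $\sum_xu_{xa}=1$, respectively. For the last one,
we multiply \eqref{eq:inv} on the left by $u_{x_1b}$ and sum over $x_1$, which gives
\[
\sum_{a_2,\dots,a_r}f(b,a_2,\dots,a_r)\,u_{x_2a_2}\cdots u_{x_ra_r}
=\sum_{x_1}f(x_1,\dots,x_r)\,u_{x_1b}.
\]
We now multiply on the right by $u_{xb}$ and sum over $b$. The right-hand side becomes
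$f(x,x_2,\dots,x_r)\,1$, so $f$ stays invariant when its first variable is moved to the end.

To prove (iii), we start from the function $f(w,x,y)f(w',y',z)$, which is invariant by (ii) when its
variables are listed in the order $(w,x,y,y',z,w')$. We set $y=y'$, rotate, and set $w'=w$. This
shows that $f(w,x,y)f(w,y,z)$ is invariant in the order $(x,y,z,w)$. Its tensor product with
$f(w',z',x')$ is invariant in the order $(x,y,z,w,w',z',x')$. We set $w=w'$, sum over $w$, and set
$z=z'$. After rotating, setting $x'=x$, and rotating back, we arrive at $f^\star$.
\end{proof}

We can now state our main theorem, which we prove in the next subsection.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be the graph of a $3$-transposition group $(G,D)$ with $|D|>3$. Then $\Gamma$ has no
quantum symmetry if and only if $G'$ is a nonabelian simple group. In particular, we have
$\Qut(\Gamma)=\Aut(\Gamma)$ for every Fischer graph $\Gamma$.
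\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\Delta$, $\Delta_{\rm line}$ and $\Delta_{\rm tet}$ be the functions on $D^3$ that indicate the
ordered triangles, lines and tetrahedral triangles, respectively. We first show that
$\Delta_{\rm line}$ is invariant, and then that this implies commutativity.

\begin{prop}\label{prop:lines}
If $\Gamma$ is a Fischer graph, then $\Delta_{\rm line}$ is invariant under every quantum
automorphism of $\Gamma$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:planar}, the functions
\[
\Delta(x,y,z)=A(x,y)A(y,z)A(z,x)\quad\text{and}\quad g(w,x,y)=(1-A(w,x))A(x,y)
\]
are invariant, and so is $g^\star$. The function $g^\star$ agrees with $c$ on triangles and vanishes
elsewhere.

Let $c_t$ and $c_a$ be the values of $c$ on tetrahedral and affine triangles, which are well defined
by Proposition \ref{prop:c} (i). If one of the types does not occur, we set the corresponding value
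equal to $\mu-1$. We then have $c_t<\mu$ and $c_a<\mu$ by Proposition \ref{prop:c} (ii). The function
\[
f=g^\star-c_a\Delta=(\mu-c_a)\Delta_{\rm line}+(c_t-c_a)\Delta_{\rm tet}
\]
is invariant, so we are done if $c_t=c_a$.

Suppose that $c_t\ne c_a$. The function $f$ is supported on the triangles that are not affine. By
Proposition \ref{prop:faces} (i), the sum $f^\star(x,y,z)$ can have a nonzero term only if
$\{x,y,z\}$ is a tetrahedral triangle, and every nonzero term equals $(c_t-c_a)^3$. For a tetrahedral
triangle there are $\mu-c_t$ such terms by Proposition \ref{prop:faces} (ii). We therefore have
\[
f^\star=(c_t-c_a)^3(\mu-c_t)\,\Delta_{\rm tet}.
\]
The coefficient is nonzero, so $\Delta_{\rm tet}$ is invariant by Lemma \ref{lem:planar} (iii). The
formula for $f$ then shows that $\Delta_{\rm line}$ is invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $\Gamma$ is a Fischer graph, and let $u$ be a quantum automorphism. Proposition
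\ref{prop:lines} says that
\[
\sum_{(a,b)}u_{xa}u_{yb}u_{z,a\circ b}=\Delta_{\rm line}(x,y,z)\,1,
\]
where $(a,b)$ runs over the ordered pairs of adjacent vertices. If $x$ and $y$ are adjacent, then by
multiplying on the right by $u_{ze}$ and summing over $z$, we find that
\begin{equation}\label{eq:third}
u_{x\circ y,\,e}=\sum_{a\circ b=e}u_{xa}u_{yb}\qquad\text{for all }e\in D.
\end{equation}

Let $\{x,y,z\}$ and $\{a,b,e\}$ be lines, and let $P=u_{xa}$, $Q=u_{yb}$ and $R=u_{ze}$. Multiplying
\eqref{eq:third} by $P$ on the left gives $PR=PQ$, and multiplying it by $Q$ on the right gives
$RQ=PQ$. These identities hold for every ordering of $P$, $Q$ and $R$, so we have
\[
PQ=RQ=RP=QP.
\]
If $x$ and $y$ are adjacent and $a$ and $b$ are not, then $u_{xa}u_{yb}=0=u_{yb}u_{xa}$, as one sees
by multiplying the equation $(Au)_{xb}=(uA)_{xb}$ by $u_{xa}$ on the left and by $u_{yb}$ on the
right. It follows that the entries in rows $x$ and $y$ of $u$ commute whenever $x$ and $y$ are
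adjacent.

Now let $x$ and $y$ be distinct and nonadjacent, and let $y_1$ be a common neighbour. Conjugation by
$y$ fixes $x$, so $y_2=y\circ y_1$ is also adjacent to $x$. We have $y=y_1\circ y_2$, so
\eqref{eq:third} expresses each entry of row $y$ in terms of rows $y_1$ and $y_2$. These two rows
commute with row $x$, and hence so does row $y$. Entries in the same row always commute, so $\Gamma$
has no quantum symmetry.

For the converse, suppose that $G'$ is not nonabelian simple. By Lemma \ref{lem:disjoint}, it is
enough to find two nontrivial automorphisms with disjoint supports. Theorem \ref{thm:fischer} leaves
two cases.

In the first case, $G$ has a nontrivial solvable normal subgroup, and hence a nontrivial elementary
abelian normal $p$-subgroup $N$. The orbits of $N$ on $D$ all have the same size, which exceeds $1$
because $N$ is not central. Let $x\ne x'$ lie in the same orbit. Then $xx'\in N$, so $p\in\{2,3\}$.
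For each $y\in D\setminus\{x,x'\}$, the elements $xy$ and $x'y$ have order $2$ or $3$, and they have
the same image in $G/N$. Each of them has order $5-p$ if and only if this image does, so they have
the same order. The transposition of $x$ and $x'$ is therefore an automorphism of $\Gamma$. Since
$|D|>3$, there are two disjoint transpositions of this kind.

In the second case, $G$ has $S_3$ as a quotient. The set $D$ maps onto the three transpositions of
$S_3$, with fibres of equal size greater than $1$, and vertices in different fibres are adjacent. Any
automorphism of the subgraph induced on one fibre thus extends to $\Gamma$ by the identity. Each
fibre has a nontrivial automorphism: we take conjugation by $x$ if the fibre contains an edge
$\{x,y\}$, and any transposition otherwise. This completes the proof.
\end{proof}

\section{Quantum isomorphism classes}\label{sec:classes}

In this section, we study the graphs that are quantum isomorphic to a Fischer graph. We first
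describe their quantum automorphism groups and bound their number from above (Theorem
\ref{thm:class}). We then construct enough of them over $\F_2$ to show that the logarithm of this
bound has the right order of magnitude (Theorem \ref{thm:count}). We write $\nu(\Gamma)$ for the
number of isomorphism classes of graphs that are quantum isomorphic to $\Gamma$.

\subsection{Finite quantum automorphism groups}

The ideas in the next proposition are known. Part (ii) is essentially the classification of Musto,
Reutter and Verdon \cite{mrv}, and part (iii) is a form of a result of Davydov \cite{davydov} and of
Etingof and Gelaki \cite{eg}. We deduce the precise statements that we need from Theorem
\ref{thm:galois}.

\begin{prop}\label{prop:blocks}
Let $\Gamma$ be a graph with no quantum symmetry, let $K=\Aut(\Gamma)$, and let $\Gamma'$ be quantum
isomorphic to $\Gamma$.
\begin{enumerate}
\item[{\rm (i)}] The algebras $Z=\cO(\Gamma,\Gamma')$ and $\cO(\Gamma')$ both have dimension $|K|$.
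The algebra $Z$ is a direct sum of copies of $M_d(\C)$ for some $d$, and $d=1$ if and only if
$\Gamma'\cong\Gamma$.
\item[{\rm (ii)}] The graph $\Gamma'$ is determined up to isomorphism by $\Gamma$, a subgroup $L\le K$
of order $d^2$, and an element of $H^2(L,\C^\times)$.
\item[{\rm (iii)}] If $\Gamma'$ has no quantum symmetry, then $L$ is an abelian normal subgroup of
$K$.
\end{enumerate}
\end{prop}

\begin{proof}
The first bijection of Theorem \ref{thm:galois} is a map of right $Z$-modules, so the free module
$Z\otimes Z$ is finitely generated. It follows that $Z$ is finite dimensional, and the two bijections
then give $\dim Z=|K|=\dim\cO(\Gamma')$. Because $Z$ has a faithful state, it is a direct sum of
matrix algebras, which we call blocks. The group $K$ acts on $Z$ by $g(u_{xa})=u_{g(x),a}$. If $z$ is
fixed by $K$, then $\alpha(z)=1\otimes z$, so the first bijection sends $z\otimes1$ and $1\otimes z$
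to the same element and $z$ is a scalar. The group $K$ is therefore transitive on the blocks, and the
blocks all have the same size $d$. One-dimensional representations of $Z$ are the same as
isomorphisms between the two graphs, which completes the proof of (i).

Let $M\cong M_d(\C)$ be a block, and let $L$ be its stabilizer. There are $|K|/d^2$ blocks, so
$|L|=d^2$. An $L$-fixed element of $M$ extends to a $K$-fixed element of $Z$, and so it is a scalar.
The action of $L$ on $M$ is thus conjugation by an irreducible projective representation $\rho$ of
degree $d$. The twisted group algebra of $L$ has dimension $d^2$, so it has only one irreducible
representation, and the action of $L$ on $M$ is determined up to isomorphism by the class of $\rho$ in
$H^2(L,\C^\times)$. The character of $L$ on $M$ is $|\tr\rho(g)|^2$, and its sum over $L$ is
$|L|=d^2$. It follows that
\begin{equation}\label{eq:trace}
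\tr\rho(g)=0\qquad\text{for all }g\in L\setminus\{1\}.
\end{equation}

Let $\mathcal B$ be the algebra of $L$-equivariant functions from $X$ to $M$. By \eqref{eq:trace},
$M$ is the regular representation of $L$, so $\dim\mathcal B=|X|$. For each $a\in X'$, let
$\phi_a(x)$ be the component of $u_{xa}$ in $M$. The functions $\phi_a$ are $|X|$ nonzero, mutually
orthogonal projections in $\mathcal B$, so they are exactly its minimal projections. The matrix $A$
acts on $\mathcal B$, and the relation $Au=uA'$ says that $A\phi_a=\sum_bA'(b,a)\phi_b$. We can
therefore recover $\Gamma'$ from $\Gamma$ and the action of $L$ on $M$, which proves (ii).

If $\Gamma'$ has no quantum symmetry, then the same arguments apply to the action of $\Aut(\Gamma')$
on the second index of $u$, which commutes with the action of $K$. Since $\Aut(\Gamma')$ is
transitive on the blocks, all blocks have the same stabilizer in $K$, so $L$ is normal. Let $L'$ be
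the stabilizer of $M$ in $\Aut(\Gamma')$. For $h\in L'$ and $g\in L$, the elements $h(\rho(g))$ and
$\rho(g)$ induce the same automorphism of $M$, so they are proportional. The group commutator of
$\rho(g_1)$ and $\rho(g_2)$ is then fixed by $L'$, and so it is a scalar. It is also a multiple of
$\rho([g_1,g_2])$, so \eqref{eq:trace} gives $[g_1,g_2]=1$. This proves (iii).
\end{proof}

\begin{theorem}\label{thm:class}
Let $\Gamma$ be a Fischer graph, let $N=|\Aut(\Gamma)|$, and let $\Gamma'$ be quantum isomorphic to
$\Gamma$.
\begin{enumerate}
\item[{\rm (i)}] The quantum group $\Qut(\Gamma')$ has order $N$, and $\Gamma'$ has quantum symmetry
if and only if $\Gamma'\not\cong\Gamma$.
\item[{\rm (ii)}] There is a quantum isomorphism from $\Gamma$ to $\Gamma'$ with entries in $M_d(\C)$,
where $d^2$ divides $N$.
\item[{\rm (iii)}] We have $\log_2\nu(\Gamma)\le2(\log_2N)^2$.
\end{enumerate}
\end{theorem}

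\begin{proof}
Proposition \ref{prop:blocks} applies by Theorem \ref{thm:main}. Together with Corollary
\ref{cor:aut}, it gives (i) and (ii).

Every subgroup $L$ of $\Aut(\Gamma)$ is generated by at most $\log_2N$ elements, so there are at most
$N^{\log_2N}$ subgroups. The $p$-part of $H^2(L,\C^\times)$ embeds in the Schur multiplier of a Sylow
$p$-subgroup of $L$, and the Schur multiplier of a group of order $p^e$ has order at most
$p^{e(e-1)/2}$ by a theorem of J.~A. Green \cite{green}. It follows that
$|H^2(L,\C^\times)|\le N^{\log_2N}$, and (iii) follows from Proposition \ref{prop:blocks} (ii).
\end{proof}

\subsection{Switching by a $4$-form}\label{sec:switch}

Let $\Gamma$ be a Fischer graph as in case (ii) or (iii) of Theorem \ref{thm:fischer}, and let $B$ be
the alternating bilinear form on the underlying space $V=\F_2^{2n}$. Two vertices are then adjacent
if and only if $B(x,y)=1$. Let $W$ be a maximal subspace of $V$ on which $B$ vanishes in case (ii),
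or on which $Q$ vanishes in case (iii). Its dimension $m$ is the Witt index, which is $n$ or $n-1$.
Let $E$ be the dual space of $W$, and for $x\in V$ let $p_x\in E$ be the restriction of $B(x,-)$ to
$W$. For $p\in E$, we define $W_p=\ker p$ if $p\ne0$, and $W_0=\{0\}$.

In case (iii) we have $Q(x+w)=Q(x)+p_x(w)$ for all $w\in W$. In both cases, it follows that every
nonzero element of $E$ has the form $p_x$ with $x\in D$. It also follows that if $x\in D$ and
$w\in W_{p_x}$, then $x+w\in D$ and $p_{x+w}=p_x$.

Now fix a linear map $\psi:\bigwedge^4E\to\F_2$. The formula
$\beta(\omega,\omega')=\psi(\omega\wedge\omega')$ defines an alternating bilinear form on
$\bigwedge^2E$. Choose a basis $\omega_1,\dots,\omega_r$ of $\bigwedge^2E$ that consists of
decomposable elements, and consider the self-adjoint unitaries
\[
T_i=\mathsf X_i\prod_{j<i}\mathsf Z_j^{\beta(\omega_i,\omega_j)}
\]
on $(\C^2)^{\otimes r}$, where $\mathsf X_i$ and $\mathsf Z_i$ are the Pauli matrices acting on the
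$i$-th factor. We restrict the $T_i$ to an irreducible subspace $\mathcal H$. For
$\omega=\sum_{i\in I}\omega_i$, we let $T_\omega$ be the product of the $T_i$ for $i\in I$,
multiplied by a fourth root of unity that makes it self-adjoint. Then $T_\omega T_{\omega'}$ is a
scalar multiple of $T_{\omega+\omega'}$, and
\begin{equation}\label{eq:pauli}
T_\omega T_{\omega'}=(-1)^{\psi(\omega\wedge\omega')}\,T_{\omega'}T_\omega.
\end{equation}

For each $p\in E$, the operators $T_\omega$ with $\omega\in p\wedge E$ commute. By extending
multiplicatively from a basis of $p\wedge E$, we obtain a representation $\rho_p$ of the additive
group $p\wedge E$ such that $\rho_p(\omega)=\pm T_\omega$. We define $\sigma(p,q)\in\F_2$ by
\[
\rho_p(p\wedge q)=(-1)^{\sigma(p,q)}\rho_q(p\wedge q).
\]
The function $\sigma$ is symmetric and satisfies $\sigma(p,p)=0$.

\begin{defn}\label{def:switch}
Having fixed the above choices for each $\psi$, we define $\Gamma_\psi$ to be the graph with vertex
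set $D$ in which $x$ and $y$ are adjacent if and only if $B(x,y)+\sigma(p_x,p_y)=1$.
\end{defn}

The characters of $p\wedge E$ are the maps $p\wedge q\mapsto(-1)^{q(w)}$, and each arises from a
unique $w\in W_p$. We write $\Pi_p(w)$ for the projection of $\mathcal H$ onto the corresponding
eigenspace of $\rho_p$, which may be zero. For $x,a\in D$, we define
\[
u^\psi_{xa}=\begin{cases}\Pi_{p_x}(w)&\text{if }a=x+w\text{ with }w\in W_{p_x},\\
0&\text{otherwise.}\end{cases}
\]

\begin{prop}\label{prop:switch}
Let $A_\psi$ be the adjacency matrix of $\Gamma_\psi$.
\begin{enumerate}
\item[{\rm (i)}] The matrix $u^\psi$ is a quantum isomorphism from $\Gamma$ to $\Gamma_\psi$.
\item[{\rm (ii)}] For all $x,b\in D$, we have
$\sum_a(-1)^{A_\psi(a,b)}u^\psi_{xa}=\pm T_{p_x\wedge p_b}$. In particular, the entries of $u^\psi$
act irreducibly on $\mathcal H$.
\item[{\rm (iii)}] If $\psi\ne0$, then $\Gamma_\psi\not\cong\Gamma$.
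\item[{\rm (iv)}] Any given graph is isomorphic to $\Gamma_\psi$ for at most $|\Aut(\Gamma)|$ values
of $\psi$.
\end{enumerate}
\end{prop}

\begin{proof}
Apart from zero entries, both the row and the column of $u^\psi$ indexed by $x$ consist of the
projections $\Pi_{p_x}(w)$ for $w\in W_{p_x}$. These are mutually orthogonal and sum to $1$. Suppose
that $u^\psi_{xa}u^\psi_{yb}\ne0$, and write $a=x+w$, $b=y+w'$, $p=p_x$ and $q=p_y$. The self-adjoint
operator $\rho_p(p\wedge q)$ acts as $(-1)^{q(w)}$ on the image of $\Pi_p(w)$, and as
$(-1)^{\sigma(p,q)+p(w')}$ on the image of $\Pi_q(w')$. These images are not orthogonal, so
$q(w)+p(w')=\sigma(p,q)$. We then have
\[
B(a,b)+\sigma(p,q)=B(x,y)+q(w)+p(w')+\sigma(p,q)=B(x,y),
\]
which means that $A_\psi(a,b)=A(x,y)$. It follows that
\[
(Au^\psi)_{xb}=\sum_{y,a}A(x,y)\,u^\psi_{xa}u^\psi_{yb}
=\sum_{y,a}A_\psi(a,b)\,u^\psi_{xa}u^\psi_{yb}=(u^\psi A_\psi)_{xb},
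\]
which proves (i).

If $p=p_x$ and $q=p_b$, then the sum in (ii) equals
\[
(-1)^{B(x,b)+\sigma(p,q)}\sum_{w\in W_p}(-1)^{q(w)}\Pi_p(w)=\pm\rho_p(p\wedge q).
\]
All nonzero $p$ and $q$ occur in this way, so the algebra generated by the entries of $u^\psi$
contains every $T_i$. This proves (ii).

If $\psi\ne0$, then the entries of $u^\psi$ do not all commute, by (ii) and \eqref{eq:pauli}. An
isomorphism $\Gamma_\psi\cong\Gamma$ would turn $u^\psi$ into a quantum automorphism of $\Gamma$,
contrary to Theorem \ref{thm:main}. This proves (iii).

To prove (iv), fix a graph $\Gamma'$ with adjacency matrix $A'$, and choose an isomorphism
$\theta_\psi:\Gamma'\to\Gamma_\psi$ whenever one exists. By (i) and (ii), the assignment
$u_{xa}\mapsto u^\psi_{x,\theta_\psi(a)}$ defines an irreducible representation $\pi_\psi$ of
$\cO(\Gamma,\Gamma')$. This algebra has dimension $|\Aut(\Gamma)|$ by Proposition \ref{prop:blocks}
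(i), so it is enough to show that the equivalence class of $\pi_\psi$ determines $\psi$.

Given a vertex $b$ of $\Gamma'$, choose $y\in D$ with $\pi_\psi(u_{yb})\ne0$. We then have
$p_{\theta_\psi(b)}=p_y$, so the element $q_b=p_{\theta_\psi(b)}$ of $E$ depends only on the class of
$\pi_\psi$. By (ii), the element $z_{xb}=\sum_a(-1)^{A'(a,b)}u_{xa}$ satisfies
$\pi_\psi(z_{xb})=\pm T_{p_x\wedge q_b}$. Equation \eqref{eq:pauli} shows that
$\psi(p_x\wedge q_b\wedge p_{x'}\wedge q_{b'})$ vanishes if and only if $\pi_\psi(z_{xb})$ and
$\pi_\psi(z_{x'b'})$ commute. The elements $p_x\wedge q_b\wedge p_{x'}\wedge q_{b'}$ span
$\bigwedge^4E$, so they determine $\psi$, as required.
\end{proof}

\begin{theorem}\label{thm:count}
Let $\Gamma$ be the Fischer graph of $\Sp_{2n}(2)$ or of $O^\pm_{2n}(2)$, where $n\ge3$, and let $m$
be the Witt index. Then $\nu(\Gamma)>1$ whenever $m\ge4$, and
\[
\binom m4-(2n^2+n)\ \le\ \log_2\nu(\Gamma)\ \le\ 2(2n^2+n)^2.
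\]
In particular, if $v$ is the number of vertices of $\Gamma$, then up to isomorphism there are
$2^{\Theta((\log v)^4)}$ graphs with the same planar homomorphism counts as $\Gamma$.
\end{theorem}

\begin{proof}
The first assertion follows from Proposition \ref{prop:switch} (i) and (iii). Corollary \ref{cor:aut}
embeds $\Aut(\Gamma)$ in $\Aut(G)$. For $n\ge3$, every automorphism of $\Sp_{2n}(2)$ or of the full
orthogonal group $O^\pm_{2n}(2)$ is inner \cite{atlas}, so we have $\Aut(\Gamma)=G$ and
\[
|\Aut(\Gamma)|\le|\Sp_{2n}(2)|=2^{n^2}\prod_{i=1}^n(4^i-1)<2^{2n^2+n}.
\]
The upper bound now follows from Theorem \ref{thm:class} (iii). There are $2^{\binom m4}$ choices of
$\psi$, so the lower bound follows from Proposition \ref{prop:switch} (iv). Finally, we have
$m\ge n-1$ and $\log_2v=2n+O(1)$, and the theorem of Man\v{c}inska and Roberson \cite{mr} gives the
last assertion.
\end{proof}

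\section{Examples}\label{sec:examples}

In this section, we spell out our results for root systems, for the symplectic groups, and for the
sporadic groups.

\subsection{Root systems}

The \emph{orthogonality graph} of a root system has the positive roots as vertices, with two roots
adjacent if they are orthogonal. For an irreducible simply laced root system of rank at least $3$, it
is the complement of the graph of a $3$-transposition group, namely the Weyl group modulo its centre.

\begin{cor}\label{cor:e8}
\begin{enumerate}
\item[{\rm (i)}] The orthogonality graph of an irreducible simply laced root system of rank at least
$3$ has quantum symmetry if and only if the root system has type $A_3$ or $D_n$.
\item[{\rm (ii)}] The quantum automorphism group of the orthogonality graph of $E_8$ is the group
$W(E_8)/\{\pm1\}$, of order $348364800$.
\item[{\rm (iii)}] The second strongly regular graph with parameters $(120,63,30,36)$ in Schmidt's
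pair \cite{schmidte8} has quantum symmetry, and its quantum automorphism group has order $348364800$.
\end{enumerate}
\end{cor}

\begin{proof}
The types $A_n$ for $n\ge4$, $E_6$, $E_7$ and $E_8$ give the Fischer graphs of $S_{n+1}$, $O_6^-(2)$,
$\Sp_6(2)$ and $O_8^+(2)$, respectively. In types $A_3$ and $D_n$, the group has a nontrivial normal
$2$-subgroup. Parts (i) and (ii) now follow from Theorem \ref{thm:main} and the equality
$\Aut(\Gamma)=G$ from the proof of Theorem \ref{thm:count}. Schmidt proved that the graph in (iii) is
quantum isomorphic but not isomorphic to the graph in (ii), so (iii) follows from Theorem
\ref{thm:class} (i).
\end{proof}

\subsection{Symplectic groups}

The Fischer graph of $\Sp_{2n}(2)$ has $4^n-1$ vertices, and Theorem \ref{thm:count} shows that it is
not determined by its planar homomorphism counts for any $n\ge4$. For $n=12$, for instance, its
quantum isomorphism class contains at least $2^{495-300}=2^{195}$ strongly regular graphs. By Theorem
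\ref{thm:class} (i), all but one of them have quantum symmetry.

\begin{rmk}\label{rmk:twist}
Hopf algebras of finite dimension that are linked by a bi-Galois object, as in Theorem
\ref{thm:galois}, are cocycle deformations of each other \cite{schauenburg}. In Theorem
\ref{thm:class}, the dual of $\cO(\Gamma')$ is therefore a Drinfeld twist of the group algebra of
$\Aut(\Gamma)$. Nikshych \cite{nikshych} showed that a twist of the group algebra of a finite simple
group is a simple Hopf algebra. If $G=\Sp_{2n}(2)$ and $\psi\ne0$, then the quantum automorphism
group of the strongly regular graph $\Gamma_\psi$ is thus a finite simple quantum group that is not a
group.
\end{rmk}

\subsection{Sporadic groups}

The Fischer graphs on $3510$, $31671$ and $306936$ vertices have automorphism groups
$\Fi_{22}\rtimes\mathbb Z/2$, $\Fi_{23}$ and $\Fi_{24}$, respectively \cite{bvm}. By Theorem
\ref{thm:main}, these are also their quantum automorphism groups. All three types of triangles occur
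in these graphs. By contrast, the graphs of the previous two subsections have no affine triangles,
and for those that are Fischer graphs one can isolate the lines without Proposition
\ref{prop:faces}.

\section{Concluding remarks}\label{sec:end}

\subsection{Exact counts}

Theorem \ref{thm:count} determines $\log\nu(\Gamma)$ only up to a constant factor. We do not know
whether $\log_2\nu(\Gamma)$ is asymptotic to the lower bound $n^4/24$. We also do not know whether
Schmidt's two graphs make up the whole quantum isomorphism class in type $E_8$. By Proposition
\ref{prop:blocks} (ii), the latter is now a finite question about the subgroups of $O_8^+(2)$.

\subsection{The other Fischer graphs}

Theorem \ref{thm:class} applies to every Fischer graph, but we have given the construction of Section
\ref{sec:switch} only over $\F_2$. It would be interesting to know which of the Hermitian, ternary
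orthogonal and sporadic Fischer graphs are determined by their planar homomorphism counts.

\begin{thebibliography}{99}

\bibitem{aschbacher} M. Aschbacher, \emph{3-Transposition Groups}, Cambridge Tracts in Mathematics
124, Cambridge University Press, 1997.

\bibitem{amrssv} A. Atserias, L. Man\v{c}inska, D. E. Roberson, R. \v{S}\'amal, S. Severini and
A. Varvitsiotis, Quantum and non-signalling graph isomorphisms, \emph{J. Combin. Theory Ser. B} 136
(2019), 289--328.

\bibitem{banica} T. Banica, Quantum automorphism groups of homogeneous graphs, \emph{J. Funct. Anal.}
224 (2005), 243--280.

\bibitem{bcgs} P. Baptista, G. Coutinho, C. Godsil and S. Schmidt, Compact graphs and quantum
automorphisms, arXiv:2606.13928.

\bibitem{bcehpsw} M. Brannan, A. Chirvasitu, K. Eifler, S. Harris, V. Paulsen, X. Su and
M. Wasilewski, Bigalois extensions and the graph isomorphism game, \emph{Comm. Math. Phys.} 375
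(2020), 1777--1809.

\bibitem{bik} A. E. Brouwer, A. V. Ivanov and M. H. Klin, Some new strongly regular graphs,
\emph{Combinatorica} 9 (1989), 339--344.

\bibitem{bvm} A. E. Brouwer and H. Van Maldeghem, \emph{Strongly Regular Graphs}, Encyclopedia of
Mathematics and its Applications 182, Cambridge University Press, 2022.

\bibitem{cm} A. Chan and W. J. Martin, Quantum isomorphism of graphs from association schemes,
arXiv:2209.04581.

\bibitem{atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas
of Finite Groups}, Oxford University Press, 1985.

\bibitem{ch} H. Cuypers and J. I. Hall, The 3-transposition groups with trivial center,
\emph{J. Algebra} 178 (1995), 149--193.

\bibitem{davydov} A. A. Davydov, Galois algebras and monoidal functors between categories of
representations of finite groups, \emph{J. Algebra} 244 (2001), 273--301.

\bibitem{eg} P. Etingof and S. Gelaki, Isocategorical groups, \emph{Internat. Math. Res. Notices}
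(2001), no. 2, 59--76.

\bibitem{fischer} B. Fischer, Finite groups generated by 3-transpositions. I, \emph{Invent. Math.} 13
(1971), 232--246.

\bibitem{green} J. A. Green, On the number of automorphisms of a finite group, \emph{Proc. Roy. Soc.
London Ser. A} 237 (1956), 574--581.

\bibitem{gromada} D. Gromada, Quantum symmetries of Hadamard matrices, arXiv:2210.02047.

\bibitem{lmr} M. Lupini, L. Man\v{c}inska and D. E. Roberson, Nonlocal games and quantum permutation
groups, \emph{J. Funct. Anal.} 279 (2020), 108592.

\bibitem{mr} L. Man\v{c}inska and D. E. Roberson, Quantum isomorphism is equivalent to equality of
homomorphism counts from planar graphs, \emph{Proc. 61st IEEE Symposium on Foundations of Computer
Science} (2020), 661--672.

\bibitem{mrv} B. Musto, D. Reutter and D. Verdon, The Morita theory of quantum graph isomorphisms,
\emph{Comm. Math. Phys.} 365 (2019), 797--845.

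\bibitem{nikshych} D. Nikshych, $K_0$-rings and twisting of finite dimensional semisimple Hopf
algebras, \emph{Comm. Algebra} 26 (1998), 321--342.

\bibitem{rs} D. E. Roberson and S. Schmidt, Solution group representations as quantum symmetries of
graphs, \emph{J. Lond. Math. Soc.} 106 (2022), 3379--3410.

\bibitem{schauenburg} P. Schauenburg, Hopf bi-Galois extensions, \emph{Comm. Algebra} 24 (1996),
3797--3825.

\bibitem{schmidtdt} S. Schmidt, On the quantum symmetry of distance-transitive graphs, \emph{Adv.
Math.} 368 (2020), 107150.

\bibitem{schmidtfc} S. Schmidt, Quantum automorphisms of folded cube graphs, \emph{Ann. Inst.
Fourier} 70 (2020), 949--970.

\bibitem{schmidte8} S. Schmidt, Quantum isomorphic strongly regular graphs from the $E_8$ root
system, \emph{Algebr. Comb.} 7 (2024), 515--528.

\bibitem{sy} S. Schmidt and M. Yamashita, Quantum symmetry of 3-transitive graphs, preprint, 2025.

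\bibitem{wang} S. Wang, Quantum symmetry groups of finite spaces, \emph{Comm. Math. Phys.} 195
(1998), 195--211.

\end{thebibliography}

\end{document}
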